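\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\newtheorem*{ques}{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[On the strong Ramanujan bound]{On the strong Ramanujan bound for Drinfeld cusp forms}
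\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pp$ be a prime of $\F_q[t]$ and $r \geq 2$.
We prove that the eigenvalues of the Hecke operator $T_\pp$ on Drinfeld cusp forms of weight $k$ for $\GL_r(\F_q[t])$ have degree at most $(r-1)(\frac{k}{r}-\frac{q-1}{2})\deg\pp$.
When $r=2$, this bound is optimal and settles a conjecture of de Vries.
We deduce that the cusp forms for $\Gamma_0(\pp)$ are the direct sum of the oldforms and the newforms, and we show that $T_\pp$ is injective in level one, as conjectured by Bandini and Valentino.
\end{abstract}

\maketitle

\section{Results}

Let $q$ be a power of a prime $p$.
We set $A \coloneqq \F_q[t]$ and $K_\infty \coloneqq \F_q(\!(t^{-1})\!)$, with ring of integers $\Oc_\infty$.
Let $C$ be the completion of an algebraic closure of $K_\infty$.
We normalise its absolute value by $|t|=q$ and we put $\deg x \coloneqq \log_q|x|$ for $x \in C$.
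The letter $\pp$ always stands for a monic irreducible element of $A$.

Fix $r \geq 2$ and let $\Omega \subseteq C^r$ be the set of column vectors whose entries are linearly independent over $K_\infty$.
It is the cone over Drinfeld's symmetric space, which is a connected rigid analytic space.
For $k,m \in \Z$, we write $S_{k,m}$ for the finite-dimensional $C$-vector space of cusp forms of weight $k$ and type $m$ for $\GL_r(A)$ (\cite{Gos80,Gek88,BBP}).
We view its elements as holomorphic functions $f : \Omega \to C$ such that
\begin{equation*}
f(c\omega)=c^{-k}f(\omega) \quad \text{and} \quad f(\gamma\omega)=\det(\gamma)^{-m}f(\omega)
\end{equation*}
for all $c \in C^\times$ and $\gamma \in \GL_r(A)$.

Given a monic $a \in A$, let $\Sigma_a$ be the set of $r \times r$ matrices over $A$ with determinant $a$.
The Hecke operator $T_a$ acts on $S_{k,m}$ by
\begin{equation} \label{hecke}
(T_af)(\omega) \coloneqq a^k \sum_{\gamma \in \SL_r(A) \backslash \Sigma_a} f(\gamma\omega).
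\end{equation}
When $r=2$ and $f(z) \coloneqq f(z,1)$, one recovers the usual formula $(T_\pp f)(z)=\pp^kf(\pp z)+\sum_{\deg b<\deg\pp}f(\frac{z+b}{\pp})$.

\begin{theo} \label{theo:bound}
If $a \in A$ is monic and $\lambda$ is an eigenvalue of $T_a$ on $S_{k,m}$, then
\begin{equation*}
\deg\lambda \leq (r-1)\Bigl(\frac{k}{r}-\frac{q-1}{2}\Bigr)\deg a.
\end{equation*}
\end{theo}

For $r=2$ the bound reads $\deg\lambda \leq \frac{k-q+1}{2}\deg a$.
It cannot be improved, since Gekeler's form $h \in S_{q+1,1}$ satisfies $T_\pp h=\pp h$ (\cite[\S~7]{Gek88}).
The direct analogue of the Ramanujan bound is the weaker inequality $\deg\lambda \leq \frac{k}{2}\deg a$.
De Vries established it for traces of Hecke operators by means of a trace formula (\cite{dV1}).
He then conjectured the `strong Ramanujan bound'
\begin{equation*}
\deg\Tr\bigl((\pp^{-1}T_\pp)^n \mid S_{k,m}\bigr) \leq \frac{k-(q+1)}{2}\,n\deg\pp
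\end{equation*}
for all $\pp$ and $n \geq 1$, and he proved it when $n\deg\pp$ is small (\cite{dV2}).
Theorem \ref{theo:bound} gives this conjecture in full.
It also bounds the eigenvalues whose multiplicity is divisible by $p$, which traces do not detect.
For $r \geq 3$ we know of no earlier estimate of this strength.

\begin{rema}
The proof has a parallel in the work of Hauseux on ordinary parts over a local field of characteristic $p$ (\cite[\S~2.1]{Hau}), which builds on an argument of Hu (\cite{Hu}).
There, the coset representatives defining a Hecke action are chosen so as to form an $\F_p$-vector space.
The Hecke operator then involves the norm element of a finite $p$-group, and this forces a nilpotence which has no counterpart in characteristic $0$.
We use a similar mechanism, but no theorem of \cite{Hau}.
We arrange the representatives in \eqref{hecke} inside $\F_q$-vector spaces, and we measure how much the norm elements shrink the Taylor expansions of $f$.
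The nilpotence takes the following form: the operator $a^{-(r-1)k/r}T_a$ is a strict contraction when $\deg a>0$.
The other ingredients are Popov's normal form for polynomial matrices (\cite{Pop}) and the power sum argument of Chevalley and Warning, in a form close to the one used by Goss for $L$-series (\cite[\S~8.8]{Gos96}).
\end{rema}

\begin{ques}
Is the bound of Theorem \ref{theo:bound} attained for some $k$ when $r \geq 3$ and $\deg a>0$?
\end{ques}

Our main application is to Atkin--Lehner theory, where no Petersson product is available.
Assume $r=2$ and let $S_{k,m}(\pp)$ be the space of cusp forms for the subgroup $\Gamma_0(\pp)$ of $\GL_2(A)$.
For $\gamma \in \GL_2(\F_q(t))$, we put $(f|\gamma)(\omega) \coloneqq \det(\gamma)^mf(\gamma\omega)$.
Let $W \coloneqq \mat{0}{-1}{\pp}{0}$.
For $f \in S_{k,m}(\pp)$, we set
\begin{equation*}
\Tr(f) \coloneqq \sum_{\gamma \in \Gamma_0(\pp) \backslash \GL_2(A)} f|\gamma, \quad \Tr'(f) \coloneqq \Tr(f|W), \quad U_\pp f \coloneqq \pp^{k-m}\sum_{\deg b<\deg\pp} f|\mat{1}{b}{0}{\pp}.
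\end{equation*}
Following Bandini and Valentino (\cite{BV1,BV2}), the oldforms and the newforms are defined by
\begin{equation*}
S_{k,m}(\pp)^\old \coloneqq S_{k,m}+S_{k,m}|W \quad \text{and} \quad S_{k,m}(\pp)^\new \coloneqq \ker(\Tr) \cap \ker(\Tr').
\end{equation*}

\begin{coro} \label{coro:dec}
Assume $r=2$.
For all $\pp$, $k$, and $m$, we have
\begin{equation*}
S_{k,m}(\pp)=S_{k,m}(\pp)^\old \oplus S_{k,m}(\pp)^\new \quad \text{and} \quad S_{k,m}(\pp)^\new=\ker(U_\pp^2-\pp^k).
\end{equation*}
\end{coro}

The decomposition was conjectured for $\pp=t$ in \cite{BV1} and studied for general $\pp$ in \cite{BV2}.
It was known for $\pp=t$ when $\dim S_{k,m} \leq 2$ (\cite{BV1,DK}), and for general $\pp$ under the hypothesis that every Hecke eigenvalue has multiplicity less than $p$ (\cite{dV2}).
Two further conjectures are made in \cite{BV1}: $T_t$ is injective on $S_{k,m}$, and $U_t$ is diagonalisable when $q$ is odd.
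We prove the first one for every $\pp$, by a separate and short argument (Proposition \ref{prop:inj}).
We do not prove the second one, but we reduce it to the diagonalisability of $T_\pp$ in level one (Corollary \ref{coro:diag}).

\section{Proofs}

\subsection{Hecke action}

We begin with the effect of the norm element of an $\F_q$-vector space on a power series.
Suppose that each variable $x_i$, indexed by a finite set $I$, is given a weight $\nu_i \in \N$.
The weight of a monomial $x^\beta$ is then $\nu(\beta) \coloneqq \sum_i\beta_i\nu_i$.

\begin{lemm} \label{lemm:norm}
Assume $\nu_i \geq 1$ for all $i \in I$.
Let $\Phi=\sum_\beta b_\beta x^\beta$ be a power series over $C$ and $B \geq 0$ be such that $|b_\beta| \leq Bq^{-\nu(\beta)}$ for all $\beta$.
Let $\chi$ be a polynomial over $\F_q$ whose monomials have weight at most $c$.
Then
\begin{equation*}
\Bigl|\sum_{x \in \F_q^I}\chi(x)\Phi(x)\Bigr| \leq Bq^{c-(q-1)\sum_i\nu_i}.
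\end{equation*}
\end{lemm}

\begin{proof}
The coefficient of $x^\beta$ in $\chi\Phi$ has absolute value at most $Bq^{c-\nu(\beta)}$.
In particular the series converges on $\F_q^I$.
We have $\sum_{y \in \F_q}y^e=0$ for $0 \leq e<q-1$ (for $e=0$ the sum is $q$, which is zero in $C$).
Thus $\sum_{x \in \F_q^I}x^\beta$ vanishes unless $\beta_i \geq q-1$ for all $i$.
In that case it lies in $\F_q$ and $\nu(\beta) \geq (q-1)\sum_i\nu_i$.
\end{proof}

Next, we choose the representatives in \eqref{hecke}.
The choice depends on an element $n \in \Z^r$, which is fixed until the end of this subsection.
We write $t^n \coloneqq \diag(t^{n_1},\dots,t^{n_r})$.
For $\delta \in \N^r$, we put $|\delta| \coloneqq \sum_j\delta_j$ and
\begin{equation*}
I_\delta \coloneqq \{(j,l,s) : 1 \leq j,l \leq r,\ 0 \leq s<\delta_l,\ (n_l+s,l)<(n_j+\delta_j,j)\},
\end{equation*}
where pairs are ordered lexicographically.
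We give the variable $x_{j,l,s}$ the weight
\begin{equation*}
\nu_{j,l,s} \coloneqq n_j+\delta_j-n_l-s.
\end{equation*}
It is non-negative, and it can be zero only if $l<j$.
For $x \in \F_q^{I_\delta}$, let $\gamma_\delta(x)$ be the sum of $t^\delta$ and the matrix whose $(j,l)$-entry is $\sum_sx_{j,l,s}t^s$.

\begin{lemm} \label{lemm:rep}
Let $d \geq 0$.
\begin{enumerate}
\item For all $\delta$ and $x$, we have $t^{-n-\delta}\gamma_\delta(x)t^n \in \GL_r(\Oc_\infty)$.
\item If $|\delta|=d$, then $\det\gamma_\delta(x)=t^d+\sum_{i=1}^dD_i(x)t^{d-i}$, where $D_i$ is a polynomial over $\F_q$ all of whose monomials have weight $i$.
\item If $a \in A$ is monic of degree $d$, then the matrices $\gamma_\delta(x)$ with $|\delta|=d$ and $\det\gamma_\delta(x)=a$ form a set of representatives of $\SL_r(A) \backslash \Sigma_a$.
\end{enumerate}
\end{lemm}

\begin{proof}
The matrix $t^{-n-\delta}\gamma_\delta(x)t^n$ is the sum of the identity and the matrix whose $(j,l)$-entry is $\sum_sx_{j,l,s}t^{-\nu_{j,l,s}}$.
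It has entries in $\Oc_\infty$ and it is unipotent lower triangular modulo $t^{-1}$, hence (1).
Its determinant is $t^{-|\delta|}\det\gamma_\delta(x)$.
In the expansion of this determinant, each monomial $x^\beta$ is multiplied by $t^{-\nu(\beta)}$, and the terms of weight $0$ add up to $1$.
This gives (2).

We prove (3).
Taking the span of the rows identifies $\SL_r(A) \backslash \Sigma_a$ with the set of submodules $L \subseteq A^r$ having a basis of determinant $a$.
Let $e_1,\dots,e_r$ be the standard basis of $A^r$.
We order the monomials $t^se_l$ ($s \geq 0$) according to the pairs $(n_l+s,l)$.
This is a well-ordering, and multiplication by $t$ preserves it.

Given $L$ as above, let $\delta_j$ be the smallest $s$ such that $t^se_j$ is the leading monomial of an element of $L$ (it exists because $ae_j \in L$).
The leading monomials of the non-zero elements of $L$ are then the $t^se_j$ with $s \geq \delta_j$.
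By successive subtractions, $L$ contains an element equal to $t^{\delta_j}e_j$ plus a linear combination of smaller monomials $t^se_l$ with $s<\delta_l$.
This element is unique, since the difference of two such elements has no possible leading monomial.
These $r$ elements generate $L$ by induction on the leading monomial, and they are the rows of $\gamma_\delta(x)$ for a unique $x \in \F_q^{I_\delta}$.
As $\det\gamma_\delta(x)$ is monic and lies in $\F_q^\times a$, it equals $a$.

Conversely, the leading monomials of the rows of any $\gamma_\delta(x)$ involve distinct vectors $e_j$, so they cannot cancel in an $A$-linear combination.
Therefore the above construction, applied to the span of these rows, returns $(\delta,x)$.
\end{proof}

For $u \in \Z^r$, we set $\rho(u) \coloneqq \frac12\sum_{j<l}|u_j-u_l|$.

\begin{lemm} \label{lemm:weights}
If $\delta \in \N^r$ and $d=|\delta|$, then
\begin{equation*}
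\sum_{i \in I_\delta}\nu_i \geq \frac{d(d+1)}{2}+\frac{(r-1)d}{2}+\rho(n)-\rho(n+\delta).
\end{equation*}
\end{lemm}

\begin{proof}
For $y \in \Z$, put $Q(y) \coloneqq \sum_{s \geq 0}\max(y-s,0)$.
This function is non-decreasing, it is zero for $y \leq 0$, and it equals $y(y+1)/2$ for $y \geq 0$.
Hence $Q(y)+Q(-y-1)=y(y+1)/2$ for all $y \in \Z$.
We write $n' \coloneqq n+\delta$ and $V(u) \coloneqq \sum_{j<l}(u_j-u_l)^2$.
Every triple $(j,l,s)$ with $0 \leq s<\delta_l$ and $n'_j-n_l-s>0$ lies in $I_\delta$, and the other elements of $I_\delta$ have weight $0$.
Thus
\begin{align*}
\sum_{i \in I_\delta}\nu_i &= \sum_{j,l}\bigl(Q(n'_j-n_l)-Q(n'_j-n'_l)\bigr) \\
&= \frac12\sum_{j,l}(n'_j-n_l)(n'_j-n_l+1)-\sum_{j,l}Q(n_l-n'_j-1)-\sum_{j,l}Q(n'_j-n'_l).
\end{align*}
We evaluate the three sums in turn.
Using $V(u)=r\sum_ju_j^2-(\sum_ju_j)^2$, we find
\begin{equation*}
\sum_{j,l}(n'_j-n_l)(n'_j-n_l+1)=V(n')+V(n)+d^2+rd.
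\end{equation*}
Since $n'_j \geq n_j$ for all $j$, we have
\begin{equation*}
\sum_{j,l}Q(n_l-n'_j-1) \leq \sum_{j,l}Q(n_l-n_j-1)=\tfrac12V(n)-\rho(n).
\end{equation*}
Finally, $\sum_{j,l}Q(n'_j-n'_l)=\frac12V(n')+\rho(n')$.
Altogether $\sum_i\nu_i \geq \frac12(d^2+rd)+\rho(n)-\rho(n')$, which is the claim.
\end{proof}

\subsection{Proof of the main result}

We call $\omega \in C^r$ \emph{reduced of exponent $n \in \Z^r$} if
\begin{equation*}
\Bigl|\sum_jy_j\omega_j\Bigr|=\max_j|y_j|q^{n_j} \quad \text{for all } y \in K_\infty^r.
\end{equation*}
Such a vector lies in $\Omega$.
For instance, a basis of $\F_{q^r}$ over $\F_q$ is reduced of exponent $0$.
If $\omega$ is reduced of exponent $n$, then so is every point of the polydisc
\begin{equation*}
D(\omega) \coloneqq \{\omega+\varepsilon : |\varepsilon_j|<q^{n_j} \text{ for all } j\}.
\end{equation*}
Moreover, $\gamma\omega$ is reduced of exponent $n'$ whenever $t^{-n'}\gamma t^n \in \GL_r(\Oc_\infty)$.

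We fix $k$ and $m$.
For $n \in \Z^r$ and $f \in S_{k,m}$, we set
\begin{equation*}
w(n) \coloneqq \frac{k}{r}\sum_jn_j+(q-1)\rho(n) \quad \text{and} \quad \|f\| \coloneqq \sup|f(\omega)|q^{w(n)},
\end{equation*}
where the supremum runs over all $n \in \Z^r$ and all reduced $\omega$ of exponent $n$.
Without the term $(q-1)\rho(n)$, this would be the analogue of the classical norm $\sup y^{k/2}|f(x+iy)|$.

Recall that $\omega \in \Omega$ determines the lattice $\Lambda \coloneqq \sum_jA\omega_j$, its exponential function
\begin{equation*}
e(x) \coloneqq x\prod_{0 \neq \lambda \in \Lambda}\Bigl(1-\frac{x}{\lambda}\Bigr)=\sum_{i \geq 0}\alpha_ix^{q^i},
\end{equation*}
and elements $g_1(\omega),\dots,g_r(\omega)$ of $C$ such that
\begin{equation} \label{drinfeld}
e(tx)=te(x)+\sum_{i=1}^rg_i(\omega)e(x)^{q^i}.
\end{equation}
There is a cusp form $h$ such that $h^{q-1}$ is a non-zero constant multiple of $g_r$, and every element of $S_{k,m}$ is the product of $h$ with a polynomial in $g_1,\dots,g_{r-1},h$ (\cite[\S~5]{Gek88} for $r=2$, \cite{Gek17} and \cite[\S~17]{BBP} in general).
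The estimates in the next proof are crude forms of those in \cite{Gek17}.

\begin{lemm} \label{lemm:finite}
If $f \in S_{k,m}$ is non-zero, then $0<\|f\|<\infty$.
\end{lemm}

\begin{proof}
By connectedness, $f$ does not vanish identically on any polydisc $D(\omega)$, so $\|f\|>0$.

Let $\omega$ be reduced of exponent $n$.
The quantity $|f(\omega)|q^{w(n)}$ does not change when $\omega$ is multiplied by $t$, so we may assume $\min_jn_j=0$.
Put $N \coloneqq \max_jn_j$.
Below, $c_1,c_2,c_3$ are positive constants independent of $\omega$.
We have $w(n) \leq c_1N$.
The non-zero elements of $\Lambda$ have absolute value at least $1$, hence $|\alpha_i| \leq 1$ for all $i$.
Comparing the coefficients of $x^{q^i}$ in \eqref{drinfeld} shows, by induction on $i$, that $|g_i(\omega)| \leq c_2$ for $1 \leq i \leq r$.
Thus $f/h$ is bounded on the vectors under consideration, and it suffices to prove that
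\begin{equation} \label{decay}
|g_r(\omega)| \leq c_3q^{-q^{N-1}} \quad \text{if } N \geq 1.
\end{equation}

Let $X$ be the set of non-zero elements of $t^{-1}\sum_j\F_q\omega_j$.
The non-zero roots of the polynomial $tY+\sum_ig_i(\omega)Y^{q^i}$ are the $q^r-1$ elements $e(x)$ with $x \in X$.
Hence $|g_r(\omega)|=q\prod_{x \in X}|e(x)|^{-1}$.
Since $\omega$ is reduced, $|\lambda-x|=\max(|\lambda|,|x|)$ for all $\lambda \in \Lambda$ and $x \in X$.
Therefore
\begin{equation*}
|e(x)|=|x|\prod_{\lambda \in \Lambda,\ 0<|\lambda|<|x|}\frac{|x|}{|\lambda|} \geq |x| \geq q^{-1}.
\end{equation*}
Choose $j$ and $l$ with $n_j=N$ and $n_l=0$, and take $x=t^{-1}\omega_j$.
The product then contains $q^{N-1}-1$ factors with $\lambda \in A\omega_l$, and each of them is at least $q$.
This proves \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:bound}]
Write $a=t^d+\sum_{i=1}^da_it^{d-i}$.
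By Lemma \ref{lemm:finite}, it is enough to show that
\begin{equation} \label{contraction}
\|a^{-k}T_af\| \leq q^{-kd/r-(q-1)(r-1)d/2}\,\|f\|
\end{equation}
for all $f \in S_{k,m}$.
Let $\omega$ be reduced of exponent $n$.
We compute $(T_af)(\omega)$ with the representatives that Lemma \ref{lemm:rep} attaches to this $n$.

Fix $\delta \in \N^r$ with $|\delta|=d$.
We write $I_\delta=I^0 \sqcup I^+$ according to whether the weight is zero or positive, and accordingly $x=(x^0,x^+)$.
Fix also $x^0 \in \F_q^{I^0}$.
The characteristic function of the condition $\det\gamma_\delta(x^0,x^+)=a$ on $\F_q^{I^+}$ is
\begin{equation*}
\chi(x^+) \coloneqq \prod_{i=1}^d\bigl(1-(D_i(x^0,x^+)-a_i)^{q-1}\bigr).
\end{equation*}
By Lemma \ref{lemm:rep} (2), the monomials of $\chi$ have weight at most $(q-1)d(d+1)/2$.
By Lemma \ref{lemm:rep} (3), $a^{-k}(T_af)(\omega)$ is the sum over all pairs $(\delta,x^0)$ of
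\begin{equation*}
s(\delta,x^0) \coloneqq \sum_{x^+ \in \F_q^{I^+}}\chi(x^+)f(\gamma_\delta(x^0,x^+)\omega).
\end{equation*}

The vector $\omega' \coloneqq \gamma_\delta(x^0,0)\omega$ is reduced of exponent $n' \coloneqq n+\delta$ by Lemma \ref{lemm:rep} (1).
Thus $f$ is bounded on $D(\omega')$ by $B \coloneqq \|f\|q^{-w(n')}$.
On this polydisc $f$ is given by a convergent power series, and the maximum principle on the closed subpolydiscs yields
\begin{equation*}
f(\omega'+\varepsilon)=\sum_{\alpha \in \N^r}c_\alpha\varepsilon^\alpha \quad \text{with} \quad |c_\alpha|q^{\sum_j\alpha_jn'_j} \leq B.
\end{equation*}
Now $\gamma_\delta(x^0,x^+)\omega=\omega'+\varepsilon$, where
\begin{equation*}
\varepsilon_j=\sum_{(j,l,s) \in I^+}x_{j,l,s}t^s\omega_l \quad \text{and} \quad |t^s\omega_l|=q^{n'_j-\nu_{j,l,s}}.
\end{equation*}
Substituting, we obtain $f(\gamma_\delta(x^0,x^+)\omega)=\sum_\beta b_\beta(x^+)^\beta$ with $|b_\beta| \leq Bq^{-\nu(\beta)}$.
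We apply Lemma \ref{lemm:norm} and then Lemma \ref{lemm:weights}, noting that $I^0$ does not contribute to the sum of the weights:
\begin{equation*}
|s(\delta,x^0)| \leq Bq^{(q-1)(d(d+1)/2-\sum_i\nu_i)} \leq Bq^{(q-1)(\rho(n')-\rho(n)-(r-1)d/2)}.
\end{equation*}
Since $w(n')-w(n)=kd/r+(q-1)(\rho(n')-\rho(n))$, this reads
\begin{equation*}
|s(\delta,x^0)|q^{w(n)} \leq q^{-kd/r-(q-1)(r-1)d/2}\,\|f\|.
\end{equation*}
The right-hand side depends neither on $(\delta,x^0)$ nor on $\omega$, so \eqref{contraction} follows from the ultrametric inequality.
\end{proof}

\subsection{Results on oldforms and newforms}

From now on $r=2$.
We may assume $k \equiv 2m \pmod{q-1}$, because otherwise the action of the scalar matrices forces $S_{k,m}(\pp)=0$.
Then $-1$ acts trivially.
The matrix $W$ normalises $\Gamma_0(\pp)$, and $W^2=-\pp$ acts as multiplication by $\pp^{2m-k}$.

The identity and the matrices $\mat{0}{-1}{1}{b}$ with $\deg b<\deg\pp$ represent $\Gamma_0(\pp) \backslash \GL_2(A)$, and $W\mat{0}{-1}{1}{b}=-\mat{1}{b}{0}{\pp}$.
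Hence
\begin{equation} \label{twisted}
\Tr'(f)=f|W+\pp^{m-k}U_\pp f \quad \text{for all } f \in S_{k,m}(\pp).
\end{equation}
If $f \in S_{k,m}$, then $f|W=f|\mat{\pp}{0}{0}{1}$ and the index $q^{\deg\pp}+1$ equals $1$ in $C$, so that
\begin{equation} \label{traces}
\Tr(f)=f, \quad \Tr(f|W)=\Tr'(f)=\pp^{m-k}T_\pp f, \quad \Tr'(f|W)=\pp^{2m-k}f.
\end{equation}
Combining \eqref{twisted} and \eqref{traces}, we get
\begin{equation} \label{uold}
U_\pp f=T_\pp f-\pp^{k-m}f|W \quad \text{and} \quad U_\pp(f|W)=0 \quad \text{for all } f \in S_{k,m}.
\end{equation}
These formulas are standard, as is the reduction of the decomposition to a condition on the eigenvalues of $T_\pp$ (see \cite{BV2,DK,dV2}).

\begin{proof}[Proof of Corollary \ref{coro:dec}]
Consider the maps
\begin{equation*}
S_{k,m}^2 \xrightarrow{\ \iota\ } S_{k,m}(\pp) \xrightarrow{(\Tr,\Tr')} S_{k,m}^2,
\end{equation*}
where $\iota(f_1,f_2) \coloneqq f_1+f_2|W$.
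The image of the first one is $S_{k,m}(\pp)^\old$ and the kernel of the second one is $S_{k,m}(\pp)^\new$.
By \eqref{traces}, their composite is
\begin{equation*}
\begin{pmatrix} 1 & \pp^{m-k}T_\pp \\ \pp^{m-k}T_\pp & \pp^{2m-k} \end{pmatrix}.
\end{equation*}
The entries commute and the determinant is $\pp^{2m-2k}(\pp^k-T_\pp^2)$.
Theorem \ref{theo:bound} shows that the eigenvalues of $T_\pp^2$ have degree less than $k\deg\pp$, so $\pp^k-T_\pp^2$ is invertible.
Therefore the composite is bijective.
It follows that $\iota$ is injective and that the oldforms and the newforms are complementary.

The newforms are stable under $W$, and by \eqref{twisted} the operator $U_\pp$ acts on them as $-\pp^{k-m}W$.
Thus $U_\pp^2=\pp^k$ on $S_{k,m}(\pp)^\new$.
By \eqref{uold}, $U_\pp$ preserves $S_{k,m}(\pp)^\old$ and acts there by a block triangular matrix with diagonal blocks $T_\pp$ and $0$.
Thus $U_\pp^2-\pp^k$ is invertible on $S_{k,m}(\pp)^\old$, whence the second equality.
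\end{proof}

We turn to injectivity, which we prove by reduction modulo a prime of degree one.
Such reductions were studied by Joshi and Petrov (\cite{JP}), and the use of composition factors of the coefficient module goes back to B\"ockle, Gr\"af, and Perkins (\cite{BGP}).

Choose $\theta \in \F_q$ with $t-\theta \neq \pp$, and let $R$ be the localisation of $A$ at $(t-\theta)$.
Then $\pp \in R^\times$, so $\Sigma_\pp \subseteq \GL_2(R)$.
Given an $R[\GL_2(R)]$-module $V$, let $\Hc(V)$ be the $R$-module of $\GL_2(A)$-equivariant harmonic cochains on the Bruhat--Tits tree of $\GL_2(K_\infty)$ with values in $V$.
Its elements are the equivariant functions on oriented edges which change sign with the orientation and whose sum over the edges leaving any vertex is zero.
It carries the endomorphism
\begin{equation*}
(Tc)(e) \coloneqq \sum_{\gamma \in \SL_2(A) \backslash \Sigma_\pp}\gamma^{-1}c(\gamma e),
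\end{equation*}
which is functorial in $V$.
We need Teitelbaum's residue isomorphism in the following form (\cite[Theorem 16]{Tei}, and \cite{Boc,BGP} for general types and the Hecke action).
For $k \geq 2$, there is a twist $V_{k,m}$ of the dual of $\operatorname{Sym}^{k-2}(R^2)$ by a power of the determinant, and an isomorphism
\begin{equation} \label{residue}
S_{k,m} \cong \Hc(C \otimes_R V_{k,m})
\end{equation}
under which $T_\pp$ corresponds to $T$ multiplied by a power of $\pp$.

\begin{prop} \label{prop:inj}
Assume $r=2$.
For all $\pp$, $k$, and $m$, the operator $T_\pp$ is bijective on $S_{k,m}$.
\end{prop}

\begin{proof}
First, we describe the functor $\Hc$.
By \cite[II.1.6]{Ser}, a fundamental domain for $\GL_2(A)$ is a half-line with vertices $v_0,v_1,\dots$ and edges $e_i=(v_i,v_{i+1})$.
The stabiliser of $v_0$ is $G_0 \coloneqq \GL_2(\F_q)$, and it permutes the edges leaving $v_0$ as it permutes $\mathbb{P}^1(\F_q)$.
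For $i \geq 1$, the stabiliser $G_i$ of $v_i$ fixes $e_i$ and acts transitively on the $q$ other edges at $v_i$.
Harmonicity at $v_i$ therefore means that
\begin{equation*}
c(e_i)=\sum_{\gamma \in G_i/(G_{i-1} \cap G_i)}\gamma c(e_{i-1}),
\end{equation*}
and the right-hand side is automatically fixed by $G_i$.
Hence restriction to the edges leaving $v_0$ is a functorial isomorphism
\begin{equation*}
\Hc(V) \cong \Hom_{\F_q[G_0]}(\St,V),
\end{equation*}
where $\St$ is the quotient of $\F_q[\mathbb{P}^1(\F_q)]$ by the sum of all the points.
This is the Steinberg module of $G_0$, which is absolutely simple and projective.
Consequently $\Hc$ is exact and commutes with extension of scalars, and $\Hc(V_{k,m})$ is a free $R$-module of finite rank.

Since $S_{k,m}=0$ for $k<q+1$, we may assume $k \geq 2$.
The group $\GL_2(R)$ acts on $\bar V_{k,m} \coloneqq V_{k,m}/(t-\theta)V_{k,m}$ through its quotient $\GL_2(R/(t-\theta))=G_0$.
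We view $\St$ as a $\GL_2(R)$-module through the same quotient.
Then $\Hc(\St)$ is a line, on which $T$ acts by some $\mu \in \F_q$, and $\Hc$ vanishes on the other simple $\F_q[G_0]$-modules.
By exactness, the only possible eigenvalue of $T$ on $\Hc(\bar V_{k,m})$ is $\mu$.

The scalar $\mu$ does not depend on $(k,m)$, so we may compute it with $(k,m)=(q+1,1)$.
We have $S_{q+1,1}=Ch$ and $T_\pp h=\pp h$.
By \eqref{residue}, $\Hc(V_{q+1,1})$ has rank one and $T$ acts on it by a power of $\pp$, which is a unit of $R$.
Thus $\mu \neq 0$.
For arbitrary $(k,m)$, the determinant of $T$ on $\Hc(V_{k,m})$ is then non-zero modulo $t-\theta$, and the result follows from \eqref{residue}.
\end{proof}

\begin{coro} \label{coro:diag}
Assume $r=2$ and $q$ odd.
Then $U_\pp$ is diagonalisable on $S_{k,m}(\pp)$ if and only if $T_\pp$ is diagonalisable on $S_{k,m}$.
\end{coro}

\begin{proof}
On $S_{k,m}(\pp)^\new$, the operator $U_\pp$ is annihilated by the separable polynomial $X^2-\pp^k$, so it is diagonalisable.
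By \eqref{uold} and Proposition \ref{prop:inj}, the map
\begin{equation*}
(f_1,f_2) \mapsto U_\pp f_1+f_2|W=\iota(T_\pp f_1,f_2-\pp^{k-m}f_1)
\end{equation*}
is an isomorphism from $S_{k,m}^2$ onto $S_{k,m}(\pp)^\old$.
It carries $T_\pp \oplus 0$ to $U_\pp$, again by \eqref{uold}.
The statement now follows from Corollary \ref{coro:dec}.
\end{proof}

\end{document}
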